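\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PsAut}{\operatorname{PsAut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\Move}{\operatorname{Mov}^{e}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
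\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title[Finiteness of faces for anticanonical K3 fibrations]{A short proof of finiteness of faces for 3-folds with an anticanonical K3 fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the anticanonical system of a smooth projective 3-fold $Y$ is a base point free pencil of K3 surfaces. J.~Li proved that, up to pseudoautomorphisms, finitely many faces of the movable effective cone come from conic bundles, and that the same holds for blowups of curves when $H^3(Y,\CC)=0$. We deduce both statements at once from the cone conjecture for K3 surfaces and Dickson's lemma, with no assumption on $H^3$. Together with standard facts on extremal rays and flops, the method covers all faces of codimension one.
\end{abstract}

\maketitle

\section{Introduction}

For movable divisors, the cone conjecture of Morrison, Kawamata and Totaro takes the following form \cite{T10}.

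\begin{conjecture}\label{conj:cone}
For a $\QQ$-factorial klt Calabi--Yau pair $(Y,\Delta)$, the movable effective cone of $Y$ has a rational polyhedral fundamental domain under the pseudoautomorphisms of the pair.
\end{conjecture}

One therefore expects the faces of this cone to fall into finitely many orbits. We study this question in the setting of Li \cite{L23}. Throughout, $Y$ is a smooth complex projective 3-fold, $f\colon Y\to\PP^1$ is a morphism whose general fiber is a K3 surface, and $-K_Y=f^*\mathcal{O}(1)$. We write $F$ for the class of a fiber, $N^1(Y)$ for the real space of numerical divisor classes, and $N_1(Y)$ for its dual.

\begin{definition}
An effective divisor is \emph{movable} if its linear system has no fixed component. Movable divisors generate a convex cone in $N^1(Y)$, whose closure is $\Mov(Y)$. Effective divisors generate a convex cone $\Eff(Y)$. We put $\Move(Y)=\Mov(Y)\cap\Eff(Y)$. A \emph{codimension one face} of $\Move(Y)$ is an intersection with a supporting hyperplane which spans that hyperplane.
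\end{definition}

\begin{definition}
$\PsAut(Y)$ is the group of birational self-maps of $Y$ that are isomorphisms in codimension one. A \emph{model} of $Y$ is a smooth projective 3-fold $Z$, together with an isomorphism in codimension one $Y\dashrightarrow Z$, such that the pencil $|-K_Z|$ has no base points. Thus $f$ is still a morphism on $Z$.
\end{definition}

A flop of a model is again a model: the flopped curves are $K$-trivial, so they lie in fibers of $f$, and 3-fold flops preserve smoothness \cite{Ko89}. In particular, the 3-folds obtained from $Y$ by flops, which are the ones used in \cite{L23}, are models. We identify divisors on a model $Z$ with divisors on $Y$ by strict transform. This preserves the cones above, and a curve on $Z$ defines a class in $N_1(Y)$.

Let $R$ be an extremal ray of the cone of curves of $Z$, with a contraction that is not small. The curves of $R$ sweep out a set of dimension at least two, so they cannot all lie in the base locus of a movable divisor. Hence
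\begin{equation}\label{eq:nonneg}
D\cdot R\ge 0\qquad\text{for all } D\in\Mov(Y).
\end{equation}
The face $\Move(Y)\cap R^\perp$ has codimension one, since it contains the pullback of the ample cone of the target.

\begin{definition}
Suppose also that $K_Z\cdot R<0$. The face $\Move(Y)\cap R^\perp$ has \emph{Type (1)} if the contraction is the blowup of a smooth curve in a smooth 3-fold, and \emph{Type (6)} if it is a conic bundle. The labels come from Mori's list \cite[Theorem 1.32]{KM98}.
\end{definition}

Our purpose is to give short proofs of the next two theorems.

\begin{theorem}\label{thm:main}
Each of the following sets is a finite union of $\PsAut(Y)$-orbits:
\begin{enumerate}
\item the faces of $\Move(Y)$ of Type (6);
\item the faces of $\Move(Y)$ of Type (1).
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:all}
The codimension one faces of $\Move(Y)$ form finitely many $\PsAut(Y)$-orbits.
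\end{theorem}

These are Theorems 1.9 and 1.13 of \cite{L23}, except that Li assumes $H^3(Y,\CC)=0$ in Theorem \ref{thm:main}(2) and Theorem \ref{thm:all}. Without that assumption, Theorem \ref{thm:main}(2) is Conjecture 1.14 there. Li treats the two types separately. For Type (1), the vanishing of $H^3$ makes the exceptional divisor restrict to a $(-2)$-curve on the generic fiber. For Type (6), she uses the classification of K3 involutions, describes $Y$ explicitly when the base is an Enriques surface, and otherwise bounds a minimal model of the base to obtain a line bundle of bounded degree. The faces containing $-K_Y$ are referred to Kawamata's work on fiber spaces \cite{K97}.

Prendergast-Smith \cite{PS15} had earlier obtained finiteness results for 3-folds with semiample anticanonical bundle. Xu \cite[Theorem 1.9]{X24} has since proved Conjecture \ref{conj:cone} whenever $\kappa(-K_Y)\ge\dim Y-2$; see also \cite{X26} for rationally connected pairs. Xu's theorem implies both of ours, so what is new here is the proof. Xu passes from the generic fiber to $Y$ through the geography of log models, which rests on the existence of log minimal models and on nonvanishing.

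As in \cite{L23} and \cite{X24}, our pseudoautomorphisms come from the known cone conjecture for the generic fiber. The passage to $Y$ in Theorem \ref{thm:main} is then a counting argument, with no minimal model program and no classification of surfaces. A face of either type is cut out by a curve of degree at most two over $\PP^1$. Such a curve has finitely many possible intersection numbers with the components of fibers, and its intersection numbers with movable divisors are nonnegative integers. By Dickson's lemma, finitely many of these curves suffice over a fundamental domain for the generic fiber.

Several ingredients have precedents. Lifting a polyhedral cone from the generic fiber is the strategy of \cite{LZ22} and \cite{X24}, following \cite{K97}. Sorting curves by their intersections with fiber components is part of Totaro's treatment of elliptic surfaces \cite{T10}. Deducing polyhedrality from integer intersection numbers that are bounded below goes back to Shokurov; see \cite[Section 3]{B11}.

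Both theorems are proved in Section \ref{sec:proof}. Section \ref{sec:examples} exhibits a 3-fold with $H^3\neq 0$ and infinitely many faces of Type (1).

\section{Proof of main theorem}\label{sec:proof}

Let $X$ be the generic fiber of $f$, a K3 surface over $k=\CC(\PP^1)$, and let $G=\Aut(X/k)$. Let $V_1,\dots,V_s$ be the irreducible components of all the singular fibers and of two fixed smooth fibers. Let $\cV\subset N^1(Y)$ be their span. It contains the class of every divisor supported in fibers. Linear and numerical equivalence agree on $X$, so restriction gives an exact sequence
\[
0\longrightarrow \cV\longrightarrow N^1(Y)\stackrel{r}{\longrightarrow}\Pic(X)\otimes\RR\longrightarrow 0 .
\]

We use the cone conjecture for K3 surfaces. It is due to Sterk \cite{S85} over $\CC$; for other fields see \cite[Theorem 2.1 and Remark 2.2]{K97} or \cite[Section 3]{BLL20}.\footnote{The statement in \cite{BLL20} concerns the cone generated by nef line bundles. This contains $\Nef(X)\cap\Eff(X)$, because the nef classes in the cone spanned by finitely many curves $C_i$ are cut out by the rational inequalities $D\cdot C_i\geq 0$.}

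\begin{theorem}\label{thm:K3}
On a K3 surface $X$ over a field of characteristic zero, there are nef line bundles $L_1,\dots,L_m$ such that the $\Aut(X)$-translates of $\Pi=\sum\RR_{\ge0}L_i$ cover $\Nef(X)\cap\Eff(X)$.
\end{theorem}

We also use that a nef line bundle on a K3 surface has a base point free positive multiple \cite[Chapter 2]{H16}, a property that can be checked over the algebraic closure. The first step is the standard transfer of $G$ and $\Pi$ to $Y$.

\begin{lemma}\label{lem:lift}
The group $G$ acts on $Y$ by pseudoautomorphisms, permuting the $V_j$. There are movable divisors $M_1,\dots,M_m$ on $Y$ such that the $G$-translates of
\[
Q=\cV+\sum_{i=1}^m\RR_{\ge0}M_i
\]
cover $\Move(Y)$.
\end{lemma}

\begin{proof}
An element $g\in G$ is a birational self-map of $Y$ over $\PP^1$. Resolve it by birational morphisms $p,q\colon W\to Y$, with $W$ smooth and projective. Since $fp=fq$, we have $p^*K_Y\sim q^*K_Y$, so the ramification divisors of $p$ and $q$ are linearly equivalent. An effective exceptional divisor is the only member of its linear system, so they are equal. As $Y$ is smooth, this says that $p$ and $q$ contract the same divisors. Thus $g\in\PsAut(Y)$, and $g$ permutes the components of each fiber.

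We may assume that each $L_i$ is nontrivial and base point free. Two members of $|L_i|$ with no common component are the zeros and poles of a function in $k(X)=\CC(Y)$. Let $M_i$ be the divisor of zeros of this function on $Y$. It is movable, being linearly equivalent to the divisor of poles, and $r(M_i)=L_i$. Hence $Q=r^{-1}(\Pi)$.

A movable divisor on $Y$ restricts to a movable, hence nef, divisor on the surface $X$. So the $G$-equivariant map $r$ sends $\Move(Y)$ into $\Nef(X)\cap\Eff(X)$, and Theorem \ref{thm:K3} applies.
\end{proof}

\begin{definition}
For $c>0$, let $\cL_c$ be the set of nonzero classes $\ell\in N_1(Y)$ that take integer values on divisors, are nonnegative on $\Mov(Y)$, and satisfy $V_j\cdot\ell\le c$ for all $j$.
\end{definition}

The set $\cL_c$ is $G$-invariant by Lemma \ref{lem:lift}. Recall Dickson's lemma \cite{D13}: every set $S\subset\ZZ_{\ge0}^m$ has a finite subset $S_0$ such that each element of $S$ is coordinatewise at least some element of $S_0$. Equivalently, monomial ideals are finitely generated.

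\begin{proposition}\label{prop:key}
There is a finite subset $\cL_c^0\subset\cL_c$ with the following property. For every $\ell\in\cL_c$ there is $\ell_0\in\cL_c^0$ such that
\[
D\cdot\ell_0\le D\cdot\ell\qquad\text{for all } D\in Q .
\]
\end{proposition}

\begin{proof}
Let $\ell\in\cL_c$. Each $V_j$ occurs in a fiber $\sum_h n_hV_h$. Since $F$ is movable, $F\cdot\ell\geq0$, and so
\[
-c\sum_{h\ne j}n_h\;\le\; n_j\,(V_j\cdot\ell)\;\le\; n_jc .
\]
The integers $V_j\cdot\ell$ are thus bounded. Hence $\cL_c$ splits into finitely many subsets, each consisting of classes with the same restriction to $\cV$.

For each subset, apply Dickson's lemma to the vectors $(M_1\cdot\ell,\dots,M_m\cdot\ell)\in\ZZ_{\ge0}^m$. We obtain a finite set $\cL_c^0\subset\cL_c$ such that for every $\ell\in\cL_c$ there is $\ell_0\in\cL_c^0$ with $\ell-\ell_0$ zero on $\cV$ and nonnegative on each $M_i$. Then $\ell-\ell_0$ is nonnegative on $Q$.
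\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\sigma$ be a face of Type (1) or (6), arising on a model $Z$. Then $\sigma=\Move(Y)\cap\ell^\perp$, where $\ell\subset Z$ is a ruling of the exceptional divisor or a smooth fiber of the conic bundle. Accordingly, $F\cdot\ell=-K_Z\cdot\ell$ is $1$ or $2$. So the irreducible curve $\ell$ lies in no fiber of $f$, and
\[
0\le V_j\cdot\ell\le F\cdot\ell\le2\qquad\text{for all } j.
\]
Together with \eqref{eq:nonneg}, this gives $\ell\in\cL_2$.

Choose $A$ in the relative interior of $\sigma$. By Lemma \ref{lem:lift}, after translating $\sigma$, $\ell$ and $A$ by an element of $G$ we may assume that $A\in Q$. Proposition \ref{prop:key} gives $\ell_0\in\cL_2^0$ with
\[
0\le A\cdot\ell_0\le A\cdot\ell=0 .
\]
Thus $\ell_0$ is nonnegative on $\sigma$ and vanishes at a relative interior point, so it vanishes on $\sigma$. As $\sigma$ spans a hyperplane and $\ell_0\neq0$, we get $\sigma=\Move(Y)\cap\ell_0^\perp$. There are finitely many such faces, and $G\subset\PsAut(Y)$.
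\end{proof}

For Theorem \ref{thm:all} we apply Proposition \ref{prop:key} with a larger constant. This needs three standard facts, none of which was used in the proof above.

\begin{theorem}\label{thm:mmp}
Let $Z$ be a smooth projective 3-fold.
\begin{enumerate}
\item \textup{(\cite[Theorem 3.7]{KM98}, \cite{K91})} Let $\Delta$ be an effective $\QQ$-divisor with $(Z,\Delta)$ klt. If $K_Z+\Delta$ is not nef, it is negative on some extremal ray. Every such ray has a contraction and contains a curve $\ell$ with $-(K_Z+\Delta)\cdot\ell\le6$.
\item \textup{(\cite{M82})} The contraction of a $K_Z$-negative extremal ray is not small.
\item \textup{(\cite{Ko89}, \cite[Chapter 6]{KM98})} Let $H$ be an effective $\QQ$-divisor. A small contraction of an extremal ray $R$ with $K_Z\cdot R=0$ and $H\cdot R<0$ has a flop, called an $H$-flop. Every sequence of $H$-flops is finite.
\end{enumerate}
\end{theorem}

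Give each of the $n$ singular fibers a small rational weight $\varepsilon>0$, and each of the two chosen smooth fibers the weight $(1-n\varepsilon)/2$. The weighted sum is a $\QQ$-divisor $B=\sum b_jV_j$, with all $b_j>0$, such that $(Y,B)$ is klt and $K_Y+B\sim_\QQ0$. By the last relation, $(Z,B)$ has the same discrepancies as $(Y,B)$ for every model $Z$, so it too is klt. Put $c=6/\min_j b_j$.

\begin{lemma}\label{lem:length}
Let $R$ be an extremal ray on a model $Z$, with a contraction that is not small. Then $R$ contains an element of $\cL_c$.
\end{lemma}

\begin{proof}
By \eqref{eq:nonneg}, we only need a curve $\ell$ in $R$ with $V_j\cdot\ell\le c$ for all $j$. Let $B^+$ be the sum of those terms $b_jV_j$ for which $V_j\cdot R>0$. If $B^+=0$, any curve in $R$ will do. Otherwise $(Z,B-B^+)$ is klt and $K_Z+B-B^+\equiv-B^+$ is negative on $R$. Theorem \ref{thm:mmp}(1) gives a curve $\ell$ in $R$ with $B^+\cdot\ell\le6$. Then $V_j\cdot\ell\le 6/b_j\le c$ for every $j$.
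\end{proof}

\begin{proposition}\label{prop:poly}
The cone $\Mov(Y)\cap Q$ equals the rational polyhedral cone
\[
P=\{D\in Q \mid D\cdot\ell_0\ge0\text{ for all }\ell_0\in\cL_c^0\}.
\]
\end{proposition}

\begin{proof}
The inclusion $\Mov(Y)\cap Q\subset P$ holds by the definition of $\cL_c$. Conversely, it suffices to show that each rational point of $P$ lies in $\Mov(Y)$. Represent such a point by a $\QQ$-divisor $D=\sum a_iM_i+\sum v_jV_j$ with $a_i\ge0$. By Proposition \ref{prop:key}, $D$ is nonnegative on all of $\cL_c$. Fix an integer $t$ such that $H=D+tB$ is effective.

Suppose that $D$ is not nef on a model $Z$. For small rational $\delta>0$, the divisor $B+\delta D$ is effective, the pair $(Z,B+\delta D)$ is klt, and $K_Z+B+\delta D\equiv\delta D$. So there is a contractible extremal ray $R$ with $D\cdot R<0$. Its contraction is small by Lemma \ref{lem:length}. Since $-K_Z$ is nef, Theorem \ref{thm:mmp}(2) forces $K_Z\cdot R=0$. Then $H\cdot R=D\cdot R<0$, and the $H$-flop of $R$ is another model.

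Starting from $Y$, this process stops by Theorem \ref{thm:mmp}(3). Hence $D$ is nef on some model. It is then a limit of ample classes on that model, so $D\in\Mov(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $\sigma=\Move(Y)\cap\lambda^\perp$ be a codimension one face. Here $\lambda$ is nonnegative on $\Move(Y)$, and so on its closure $\Mov(Y)$. By Lemma \ref{lem:lift} and Proposition \ref{prop:poly}, the cones $gP\subset\Mov(Y)$, for $g\in G$, cover $\sigma$. Being rational polyhedral, they are countable in number. Since $\sigma$ has nonempty interior in $\lambda^\perp$, some intersection $gP\cap\lambda^\perp$ spans $\lambda^\perp$, and this intersection is a face of $gP$. Therefore $g^{-1}\sigma$ is the intersection of $\Move(Y)$ with the span of one of the finitely many faces of $P$.
\end{proof}

\section{Examples}\label{sec:examples}

The mirrors of Fano 3-folds discussed in \cite[Section 3]{L23} give many examples with $H^3=0$ and infinite pseudoautomorphism group. In the following example $H^3\ne0$. The involutions it uses are well known; see for instance \cite{CO15}.

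\begin{example}
Let $Y$ be the blowup of $(\PP^1)^3$ along the base curve $\Gamma$ of a general pencil of surfaces of degree $(2,2,2)$. The pencil defines a K3 fibration with $-K_Y=f^*\mathcal O(1)$. Adjunction gives $2g(\Gamma)-2=48$, so $\Gamma$ has genus $25$ and $\dim H^3(Y,\CC)=50$. The blowup defines a face $\sigma$ of Type (1). This face determines the exceptional divisor $E$, which is the only prime divisor on the negative side of its supporting hyperplane.

Let $h_1,h_2,h_3\in\Pic(X)$ be the pullbacks of $\mathcal O(1)$ from the three factors, so that $r(E)=2(h_1+h_2+h_3)$. Forgetting the $i$th factor makes $X$ a finite double cover of $\PP^1_k\times\PP^1_k$. The covering involution $\iota_i\in G$ fixes $h_j$ for $j\ne i$, and sends $h_i$ to $-h_i+2\sum_{j\ne i}h_j$. It follows that
\[
(\iota_1^*\iota_2^*)^n(h_1+h_2)\equiv h_1+h_2+4n(h_2-h_1)\pmod{h_3}.
\]
So $E$, and with it $\sigma$, has an infinite $G$-orbit. Thus $\Move(Y)$ has infinitely many Type (1) faces coming from curves of genus $25$. By Theorem \ref{thm:main}, its Type (1) faces nevertheless form finitely many orbits.
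\end{example}

\end{document}
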